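\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[Destabilizing centers]{Movable linear systems and destabilizing centers of Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth Fano complete intersection of index $r$, of any multidegree, satisfies the valuative criterion for K-stability in codimension less than $r/2$, with the optimal constant. We also prove that an optimal destabilizing center has at most half the dimension of the variety. K-stability itself is not settled here.
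\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the valuative criterion of Fujita and Li \cite{Fuj19a,Li17}, K-stability of a Fano manifold is decided by the prime divisors over it. The purpose of this paper is to restrict the centers of the divisors which can violate this criterion on a complete intersection.

Throughout, $X\subset\PP^{n+c}$ is a smooth Fano complete intersection of dimension $n$ and degrees $d_1,\dots,d_c\ge2$, with $c\ge1$. We denote the hyperplane class by $H$ and put
$$
e=\sum_i(d_i-1),\qquad r=n+1-e,
$$
so that $-K_X=rH$ and $1\le r\le n$. For a prime divisor $E$ over $X$, let $A(E)$ be its log discrepancy and $S(E)$ its expected vanishing order with respect to $H$. The stability threshold is
$$
\delta(X)=\inf_E\frac{A(E)}{rS(E)}.
$$
If $X$ is not K-stable, then $\delta(X)\le1$ and some divisor attains the infimum \cite{LXZ22}.

The first result concerns these optimal divisors.

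\begin{Thm}\label{thm:opt}
Suppose that $\delta(X)\le1$, and let $Z$ be the center of a prime divisor computing $\delta(X)$. Then $\dim Z\le n/2$. If moreover $e(\dim Z+1)<n+1$, then $Z$ is a linear subspace.
\end{Thm}

The second result applies to all divisors and assumes nothing about $\delta(X)$.

\begin{Thm}\label{thm:all}
Let $E$ be a prime divisor over $X$ whose center has codimension $k$. Then
$$
\frac{A(E)}{S(E)}\ \ge\ (n+1)\min\Bigl\{1,\frac{r-k-1}{k}\Bigr\}.
$$
In particular,
\begin{enumerate}
\item $A(E)\ge(n+1)S(E)$ if $2k<r$, and
\item $A(E)>rS(E)$ if $k<(r-1)(n+1)/(n+r+1)$.
\end{enumerate}
\end{Thm}

The inequality in (1) is the one which expresses the K-semistability of $\PP^n$. Its range depends only on the index, and not on the number of equations or on their degrees.

Both theorems are motivated by the following problem (cf.\ \cite{CDD26}, and \cite[Problem 6]{XZ26} for hypersurfaces).

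\begin{Conj}\label{conj}
Unless it is a quadric hypersurface, $X$ is K-stable.
\end{Conj}

We do not prove this conjecture. Theorem \ref{thm:opt} reduces it to divisors whose centers have dimension at most $n/2$.

For hypersurfaces, Conjecture \ref{conj} was proved by Fujita for $r=1$ \cite{Fuj19b}, and by Abban and Zhuang for $r=2$ and for $n\ge r^3$ \cite{AZ22,AZ23}. Cubics, quartics and the range $n\le 2d_1$ are treated by K.~Liu and H.~Xu \cite{LX26}, who also discuss the proofs for cubics by Kong, Shen, Zhao and Zhao and by Pan and Wu. In higher codimension, the general member is K-stable by Campo, DeVleming and Duarte Guerreiro \cite{CDD26}. Results for every smooth member include the case $r=1$, $n\ge10c$ of Zhuang \cite{Zhu20} and the case of index one hypersurfaces in quadrics of Hu \cite{Hu26}. Theorems \ref{thm:opt} and \ref{thm:all} hold for every smooth member of every family.

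The following example shows that the constants cannot be improved in general.

\begin{Ex}
The exceptional divisor over a general linear section of codimension $k<n$ has $A=k$ and $S=k/(n+1)$. Thus equality occurs in Theorem \ref{thm:all} (1) on every $X$, for every $k$ in the range.

Next let $X=\{\sum_{i=0}^px_iy_i=0\}$, so that $n=r=2p$ and $\delta(X)=1$. Let $E$ be the exceptional divisor over $Z=\{y_0=\dots=y_p=0\}$. Then $A(E)=p$, and exchanging $x$ and $y$ shows that $S(E)=1/2$. So $E$ computes $\delta(X)$, the bound $n/2$ in Theorem \ref{thm:opt} is attained, and the inequality in Theorem \ref{thm:all} (1) fails for $2k=r$.
\end{Ex}

The proofs compare two estimates for the anticanonical degree of a center $Z$.
\begin{itemize}
\item If $Z$ is a log canonical center for every basis type divisor compatible with $E$, then its anticanonical degree is large.
\item On a Mori fiber space birational to $Z$, the hyperplane sections form a movable linear system with mild singularities. Its base locus is therefore small, and a Lefschetz type argument bounds the anticanonical degree from above.
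\end{itemize}

The first estimate combines the method of Kawamata's subadjunction \cite{Kaw98} with bases compatible with two filtrations, as used by Abban and Zhuang \cite{AZ22}. A determinant slope inequality also appears in the treatment of positive-dimensional centers on hypersurfaces in \cite{LX26}, and no priority is claimed for inequalities of that kind. In the second estimate, the minimal model program is used as in the study of Fujita invariants \cite{HJ17,LTT18}. The vanishing argument with exterior powers is a classical one (cf.\ \cite{BS92}).

Section \ref{sec:pre} collects the background. The two estimates are proved in Sections \ref{sec:lower} and \ref{sec:all}, and the latter ends with the proof of Theorem \ref{thm:all}. Theorem \ref{thm:opt} is proved in Section \ref{sec:opt}. The last section describes what is left open. The ground field is $\mathbb{C}$.

\section{Preliminaries}\label{sec:pre}

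Pullbacks of $H$ are again denoted by $H$. For a subvariety $Z\subset X$ of dimension $z\ge1$ with a resolution $Z'\to Z$, we put
$$
\mu(Z)=\frac{-K_{Z'}\cdot H^{z-1}}{H^z},
$$
where the intersection numbers are taken on $Z'$. This does not depend on the resolution.

\subsection{Basis type divisors}

We follow \cite{FO18,BJ20}. Put $h_l=h^0(X,lH)$. An \emph{$l$-basis type divisor} is a $\QQ$-divisor
$$
D=\frac1{lh_l}\sum_{i=1}^{h_l}\operatorname{div}(s_i)\sim_\QQ H,
$$
where $s_1,\dots,s_{h_l}$ is a basis of $H^0(X,lH)$. A basis is \emph{compatible} with a filtration if each step of the filtration is spanned by a subset of the basis. Any two filtrations of a finite-dimensional vector space have a common compatible basis.

Let $S_l(E)$ be the maximum of $\ord_ED$ over all $l$-basis type divisors. It is attained when the basis is compatible with the filtration by $\ord_E$, and we then say that $D$ is \emph{compatible with $E$}. We have $S_l(E)\to S(E)$ as $l\to\infty$. We also put
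\begin{equation}\label{eq:theta}
\theta_l=\frac{h_0+\dots+h_{l-1}}{lh_l},\qquad\text{so that}\qquad\lim_{l\to\infty}\theta_l=\frac1{n+1}.
\end{equation}

The next lemma is a relative form of a uniform estimate of Blum and Jonsson, and it has the same proof.

\begin{Lem}\label{lem:unif}
Fix a prime divisor $E$ over $X$ and $\varepsilon>0$. There is an $l_0$ with the following property. Let $l\ge l_0$, let $F$ be a prime divisor over $X$, and let $s\ge0$ be such that $\ord_F\ge s\ord_E$ on the sections of all multiples of $H$. Then
$$
S_l(F)-sS_l(E)\le(1+\varepsilon)\bigl(S(F)-sS(E)\bigr).
$$
\end{Lem}

\begin{proof}
On a smooth model containing $E$, choose an admissible flag beginning with $E$. Let $\nu$ be the associated valuation, $P\subset\mathbb{R}^n$ the Okounkov body of $H$, and $P_l\subset P$ the set of the $h_l$ points $\nu(f)/l$ with $0\ne f\in H^0(X,lH)$. The first coordinate $\xi_1$ has mean $S_l(E)$ on $P_l$ and mean $S(E)$ on $P$.

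We use two facts from \cite[Section 2]{BJ20}. First, the concave transform $G$ of $\ord_F$ is a bounded upper semicontinuous concave function on $P$ with mean $S(F)$, and $G(\nu(f)/l)\ge\ord_F(f)/l$. Second, given $\eta>0$, the following holds for all large $l$: for every concave $g\colon P\to[0,1]$, the mean of $g$ on $P_l$ exceeds its mean on $P$ by at most $\eta$.

The function $g=G-s\xi_1$ is concave. It is nonnegative on all the sets $P_l$, hence on $P$. Its supremum is therefore at most $n+1$ times its mean $S(F)-sS(E)$. A basis compatible with both $\nu$ and $\ord_F$ shows that the mean of $g$ on $P_l$ is at least $S_l(F)-sS_l(E)$. It remains to rescale $g$ and take $\eta=\varepsilon/(n+1)$.
\end{proof}

\subsection{The canonical bundle formula}\label{subsec:cbf}

Let $f\colon W\to T$ be a contraction of normal projective varieties. Let $\Delta$ be an effective $\QQ$-divisor such that $(W,\Delta)$ is log canonical over the generic point of $T$ and $K_W+\Delta\sim_\QQ f^*L$. For a smooth projective birational model $T'\to T$ and a prime divisor $Q\subset T'$, put
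\begin{equation}\label{eq:disc}
b_Q=1-\inf_w\frac{A_{W,\Delta}(w)}{w(Q)}.
\end{equation}
Here $w$ runs over the divisorial valuations of $W$ whose restriction to $\mathbb{C}(T)$ is a positive multiple $w(Q)\ord_Q$ of $\ord_Q$.

\begin{Thm}[{\cite{Kaw98}, \cite[Theorem 3.6]{FG14}}]\label{thm:cbf}
The $\QQ$-divisor $L-K_{T'}-\sum_Qb_QQ$ is the pushforward of a nef $\QQ$-divisor on a higher model. In particular it is pseudoeffective.
\end{Thm}

\subsection{Optimal divisors}

The following statement combines two results. A divisor computing $\delta(X)\le1$ induces a special test configuration \cite{BX19,BLZ22}, and such divisors were characterized by Zhuang \cite[Theorem 4.12]{Xu21}.

\begin{Thm}\label{thm:special}
Suppose that $\delta(X)\le1$ and that the prime divisor $E$ computes $\delta(X)$. Then there is an effective $\QQ$-divisor $\Theta\sim_\QQ-\lambda K_X$ with $0<\lambda<1$ such that $(X,\Theta)$ is log canonical and $E$ is its only log canonical place.
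\end{Thm}

\subsection{The Jacobian complex}

Write $\PP^{n+c}$ as the space of lines in a vector space $V$, and put $\cM=\bigoplus_i\cO_X(d_i-1)$. Since $X$ is smooth, the Jacobian matrix gives an exact sequence of vector bundles
$$
0\to\cK\to V\otimes\cO_X\to\cM\to0.
$$
By the Euler sequence, $T_X$ is a quotient of $\cK(1)$. As $\Omega_X^{n-k}=\Lambda^kT_X\otimes\omega_X$, we obtain a surjection $\Lambda^k\cK\to\Omega_X^{n-k}(r-k)$.

Let $U$ be a normal variety of dimension $n-k$ and let $g\colon U\to X$ be generically finite onto its image. Pulling back forms to the smooth locus of $U$ and using that $\omega_U$ is reflexive, we get a map
\begin{equation}\label{eq:forms}
g^*\Lambda^k\cK\longrightarrow\cO_U\bigl(K_U+(r-k)H\bigr),
\end{equation}
which is surjective at the generic point.

\begin{Lem}\label{lem:koszul}
Let $g\colon U\to X$ be any morphism of varieties and $\cL$ a coherent sheaf on $U$. Suppose that $H^j(U,\cL(-aH))=0$ for all $1\le j\le k$ and all integers $a\ge1$. If there is a nonzero map $g^*\Lambda^k\cK\to\cL$, then $H^0(U,\cL)\ne0$.
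\end{Lem}

\begin{proof}
Put $C^j=\Lambda^{k-j}V\otimes\Sym^j\cM$. The Koszul complex
$$
0\to\Lambda^k\cK\to C^0\to C^1\to\dots\to C^k\to0
$$
is an exact sequence of vector bundles, so it stays exact on $U$. For $j\ge1$ the bundle $C^j$ is a sum of line bundles $\cO_X(a)$ with $a\ge1$, whence $\operatorname{Ext}^j(g^*C^j,\cL)=0$. Splitting the complex into short exact sequences, we see that every map $g^*\Lambda^k\cK\to\cL$ extends to the trivial bundle $g^*C^0$.
\end{proof}

\section{Centers of basis type divisors}\label{sec:lower}

In this section we bound $\mu(Z)$ from below.

\begin{Prop}\label{prop:lower}
Let $E$ be a prime divisor over $X$ whose center $Z$ has dimension $z\ge1$, and let $l\ge1$. There is an $l$-basis type divisor $D$, compatible with $E$, with the following property. Let $t>0$ be rational and let $\Gamma\sim_\QQ\gamma H$ be an effective $\QQ$-divisor. If $(X,tD+\Gamma)$ is log canonical at the generic point of $Z$ and $E$ is a log canonical place of it, then
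$$
\mu(Z)\ge r-\gamma-t\bigl(1-(z+1)\theta_l\bigr).
$$
\end{Prop}

\begin{proof}
\emph{Step 1: coordinates.} Fix a smooth projective model $\pi\colon Y\to X$ on which $E$ is a smooth divisor, and put
$$
R=\bigl(K_{Y/X}-(A(E)-1)E\bigr)|_E.
$$
Let $E\to T\to Z$ be the Stein factorization and $T_1\to T$ a resolution. A general linear projection gives a finite morphism $Z\to\PP^z$.

Choose a general point $q\in\PP^z$ and a general hyperplane, and then coordinates $x_0,\dots,x_z$ such that $q=(1:0:\dots:0)$ and the hyperplane is $\{x_0=0\}$. The $x_i$ are linear forms on $X$. By generality:
\begin{itemize}
\item $T_1\to\PP^z$ is finite and \'etale over a neighborhood of $q$;
\item $E\to\PP^z$ is smooth over a neighborhood of $q$, and no component of the fiber $\Phi$ over $q$ lies in the support of $R$;
\item the divisors of $x_0$ on $E$ and on $T_1$ are reduced, the former shares no component with $R$, and the latter has no component exceptional over $T$.
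\end{itemize}

\emph{Step 2: the basis.} Let $W_{l,j}$ be the image of the restriction map
$$
\{f\in H^0(X,lH)\mid\ord_Ef\ge j\}\longrightarrow H^0\bigl(E,(lH-jE)|_E\bigr).
$$
Then $\sum_j\dim W_{l,j}=h_l$. Multiplication by $x_i$ embeds $W_{l-1,j}$ in $W_{l,j}$, since $x_i$ does not vanish identically on $Z$.

We consider two filtrations of $W_{l,j}$. The first consists of the subspaces $x_0^aW_{l-a,j}$. The weights of a compatible basis add up to
$$
\sigma_j=\sum_{a\ge1}\dim W_{l-a,j}.
$$
The second is the filtration by $\ord_\Phi$, the minimum of the orders of vanishing along the components of $\Phi$. We claim that the weights of a compatible basis add up to at least $z\sigma_j$.

To see this, work in the semilocal ring of $E$ at the generic points of $\Phi$. Trivialize $H$ by $x_0$ and fix a trivialization of $\cO_E(E)$. The associated graded ring for the ideal of $\Phi$ is $\kappa[y_1,\dots,y_z]$, where $y_i=x_i/x_0$ and $\kappa$ is the product of the function fields of the components of $\Phi$. Order $\mathbb{N}^z$ by total degree and then lexicographically. For $0\ne f\in W_{l,j}$, let $\nu(f)$ be the least exponent occurring in the initial form of $f$. Then $|\nu(f)|=\ord_\Phi f$, and $\nu$ defines a filtration of $W_{l,j}$. Let $m_l(\alpha)$ be the dimension of its graded piece at $\alpha$.

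For $1\le i\le z$ we have $\nu(x_if)=\nu(f)+\mathbf{e}_i$, where $\mathbf{e}_i$ is the $i$-th unit vector. Hence $m_l(\alpha+a\mathbf{e}_i)\ge m_{l-a}(\alpha)$, and
$$
\sum_\alpha\alpha_im_l(\alpha)=\sum_{a\ge1}\ \sum_{\alpha_i\ge a}m_l(\alpha)\ge\sum_{a\ge1}\dim W_{l-a,j}=\sigma_j.
$$
Summing over $i$ proves the claim.

For each $j$, choose a basis of $W_{l,j}$ compatible with both filtrations. Lifts of all these elements form a basis of $H^0(X,lH)$ compatible with $E$. Let $D$ be its basis type divisor and put $D_E=(\pi^*D-S_l(E)E)|_E$. Since $\sum_j\sigma_j=lh_l\theta_l$, we have
\begin{equation}\label{eq:DE}
D_E\ge\theta_l\operatorname{div}_E(x_0),\qquad\ord_\Phi D_E\ge z\theta_l.
\end{equation}

\emph{Step 3: adjunction.} Let $t$ and $\Gamma$ be as in the statement. Write
$$
K_Y+E+\Delta=\pi^*(K_X+tD+\Gamma),\qquad\Delta_E=\Delta|_E.
$$
This makes sense because $E$ is a log canonical place. We have
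\begin{equation}\label{eq:DeltaE}
K_E+\Delta_E\sim_\QQ(t+\gamma-r)H,\qquad\Delta_E\ge tD_E-R.
\end{equation}

The divisor $\Delta_E$ need not be effective, but $(E,\Delta_E)$ has a crepant model with effective boundary. Indeed, take a dlt blow-up $Y_1\to X$ of $(X,tD+\Gamma)$ \cite[Theorem 3.10]{Fjn21}. This means that $Y_1$ is $\QQ$-factorial, the crepant boundary $\Delta_1$ is effective, and $(Y_1,\Delta_1')$ is dlt, where $\Delta_1'$ is obtained by lowering all coefficients greater than $1$ to $1$. Over the generic point of $Z$ we have $\Delta_1'=\Delta_1$, so $E$ is a log canonical place of $(Y_1,\Delta_1')$. If $E$ is not a divisor on $Y_1$, extract it by applying \cite[Corollary 1.4.3]{BCHM10} to $(Y_1,(1-\eta)\Delta_1')$ with $0<\eta\ll1$. The crepant boundary stays effective.

Adjunction to the normalization $W$ of $E$ on this model gives a pair $(W,\Delta_W)$ which is crepant birational to $(E,\Delta_E)$. The divisor $\Delta_W$ is effective, and the pair is log canonical over the generic point of $T$. So Theorem \ref{thm:cbf} applies to $(W,\Delta_W)\to T$, and the log discrepancies in \eqref{eq:disc} can be computed on $(E,\Delta_E)$.

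\emph{Step 4: the discriminant.} Let $d=H^z$, computed on $T_1$. Let $T_2\to T_1$ be the blow-up of the $d$ points over $q$, with exceptional divisors $Q_1,\dots,Q_d$. If $z=1$, then $T_2=T_1$ and the $Q_i$ are the points themselves. The coefficients \eqref{eq:disc} on $T_2$ satisfy the following bounds.
\begin{enumerate}
\item If $Q$ is not exceptional over $T$, then $b_Q\ge0$. Indeed, some prime divisor of $W$ dominates $Q$, and $\Delta_W\ge0$.
\item If $Q$ is a component of the divisor of $x_0$, then $b_Q\ge t\theta_l$. Take for $w$ a component of $\operatorname{div}_E(x_0)$ dominating $Q$. Then $w(Q)=1$, and $A_{E,\Delta_E}(w)\le1-t\theta_l$ by \eqref{eq:DE} and \eqref{eq:DeltaE}.
\item We have $b_{Q_i}\ge1-z+tz\theta_l$. Take for $w$ the order of vanishing along the corresponding component of $\Phi$. Then $w(Q_i)=1$ by smoothness, and $A_{E,\Delta_E}(w)\le z-tz\theta_l$.
\end{enumerate}

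The divisor $N=H-\sum_iQ_i$ on $T_2$ is generated by the sections $x_1,\dots,x_z$, so it is nef. We have
$$
H\cdot N^{z-1}=d,\qquad Q_i\cdot N^{z-1}=1,
$$
$$
K_{T_2}\cdot N^{z-1}=K_{T_1}\cdot H^{z-1}+(z-1)d.
$$
Any other divisor $Q\subset T_2$ which is exceptional over $T$ is disjoint from the $Q_i$, and so $Q\cdot N^{z-1}=Q\cdot H^{z-1}=0$. Intersecting the pseudoeffective divisor of Theorem \ref{thm:cbf} with $N^{z-1}$ therefore gives
$$
(t+\gamma-r)d\ \ge\ K_{T_1}\cdot H^{z-1}+t(z+1)\theta_l\,d.
$$
Finally, $\mu(Z)\ge-K_{T_1}\cdot H^{z-1}/d$ by the ramification formula. This proves the proposition.
\end{proof}

\section{Divisors with centers of small codimension}\label{sec:all}

We now bound $\mu(Z)$ from above. No assumption is made on the singularities of $Z$.

\begin{Prop}\label{prop:upper}
Let $Z\subset X$ be a subvariety of codimension $k$, with $1\le k<n$. Then $\mu(Z)\le\max\{r-k,\ k+1\}$.
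\end{Prop}

\begin{proof}
Suppose not, and choose a rational number $b$ with
$$
\max\{r-k,\ k+1\}<b<\mu(Z).
$$
On a resolution $Z'$ of $Z$, the divisor $K_{Z'}+bH$ has negative intersection with $H^{\dim Z-1}$, so it is not pseudoeffective. Take an integer $m>b$ and the pullbacks $H_1,\dots,H_m$ of general hyperplanes. The pair $(Z',\frac bm\sum_iH_i)$ is klt. By \cite[Corollary 1.3.3]{BCHM10}, a minimal model program for it ends with a $\QQ$-factorial Mori fiber space $Z''\to B$.

Let $F$ be a general fiber. We keep the notation $H$ and $H_i$ for the pushforwards to $Z''$ and for their restrictions to $F$. These are integral $\QQ$-Cartier divisors. Since $H$ is big on $Z''$ and the relative Picard number is one, $H$ is ample on $F$. Moreover $(F,\frac bm\sum_iH_i)$ is klt and $-(K_F+bH)$ is ample.

Let $\Sigma\subset Z''$ be the base locus of the transform of the system of hyperplanes. Outside $\Sigma$ the divisor $H$ is Cartier, and the system defines a morphism $g\colon Z''\setminus\Sigma\to X$. We claim that
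\begin{equation}\label{eq:codim}
\operatorname{codim}(\Sigma\cap F,F)\ge k+2\qquad\text{and}\qquad\dim F\ge k+1,
\end{equation}
where the empty set has infinite codimension.

Recall that if a pair $(P,\sum_ic_iD_i)$ is log canonical at a point, $K_P$ is $\QQ$-Cartier, and the $D_i$ are effective integral $\QQ$-Cartier divisors through that point, then $\sum_ic_i\le\dim P$ \cite[Theorem 18.22]{K+92}. Every $H_i$ contains $\Sigma\cap F$. Cutting a component of $\Sigma\cap F$ down to points by general very ample divisors, we find that its codimension is at least $b>k+1$. This proves \eqref{eq:codim} when $\Sigma\cap F$ is nonempty.

If $\Sigma\cap F$ is empty, then $H$ is an ample Cartier divisor on $F$. By Kawamata--Viehweg vanishing, $\chi(F,-jH)=0$ for $1\le j\le k+1$. The Hilbert polynomial has degree $\dim F$, so again $\dim F\ge k+1$.

Put $\cL=\cO_F(K_F+(r-k)H)$ and $U=F\setminus\Sigma$. For each integer $a\ge0$, the divisor
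$$
L_a=K_F+(r-k-a)H
$$
is anti-ample, because $r-k<b$. As $F$ is klt, the sheaf $\cO_F(L_a)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}. Serre duality and Kawamata--Viehweg vanishing give $H^j(F,\cO_F(L_a))=0$ for $j<\dim F$. By \eqref{eq:codim}, the local cohomology of $\cO_F(L_a)$ along $\Sigma\cap F$ vanishes in degrees at most $k+1$. It follows that
$$
H^j(U,\cL(-aH))=0\qquad\text{for }0\le j\le k,\ a\ge0.
$$

On the other hand, apply \eqref{eq:forms} to $Z''\setminus\Sigma$ and restrict to the general fiber. This gives a nonzero map $g^*\Lambda^k\cK\to\cL$ on $U$. By Lemma \ref{lem:koszul} we have $H^0(U,\cL)\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Write $E_0$ for the given divisor and $Z_0$ for its center. We may assume that $k\le r-2$, since otherwise the right-hand side is not positive. In particular $\dim Z_0\ge1$.

For $l\gg0$, let $t_l$ be the infimum of the log canonical thresholds, at the generic point of $Z_0$, of the $l$-basis type divisors. These divisors form a bounded family, so only finitely many thresholds occur. Thus $t_l$ is a positive rational number, it is attained by some divisor $D'$, and
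\begin{equation}\label{eq:tl}
t_l\le A(E_0)/S_l(E_0).
\end{equation}
Let $E$ be a log canonical place of $(X,t_lD')$ whose center $Z$ contains $Z_0$. Let $k'\le k$ be the codimension of $Z$.

Take the divisor $D$ given by Proposition \ref{prop:lower} for $E$ and $l$. By the definition of $t_l$, the pair $(X,t_lD)$ is log canonical at the generic point of $Z_0$, hence at that of $Z$. Since $\ord_ED=S_l(E)\ge\ord_ED'$, the divisor $E$ is a log canonical place of this pair as well. Proposition \ref{prop:lower} with $\Gamma=0$ and Proposition \ref{prop:upper} now give
$$
t_l\bigl(1-(n+1-k')\theta_l\bigr)\ge r-\mu(Z)\ge\min\{k',\ r-k'-1\}.
$$

Let $l\to\infty$ along a subsequence on which $k'$ is constant. By \eqref{eq:theta}, the factor multiplying $t_l$ tends to $k'/(n+1)$. Together with \eqref{eq:tl}, this yields
$$
\frac{A(E_0)}{S(E_0)}\ge(n+1)\min\Bigl\{1,\frac{r-k'-1}{k'}\Bigr\}\ge(n+1)\min\Bigl\{1,\frac{r-k-1}{k}\Bigr\}.
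$$
Assertion (1) is immediate. Assertion (2) follows because $n+1>r$, and because its hypothesis is equivalent to $(n+1)(r-k-1)>rk$.
\end{proof}

\section{Divisors computing the stability threshold}\label{sec:opt}

In this section we prove Theorem \ref{thm:opt}. Let $E$ compute $\delta(X)\le1$, and let $Z$ be its center, of dimension $z$ and codimension $k$. There is nothing to prove if $z=0$, so assume $z\ge1$. Put
$$
\tau=A(E)/S(E)=r\delta(X)\le r,
$$
and fix $\Theta$ as in Theorem \ref{thm:special}.

\begin{Lem}\label{lem:optlower}
We have $\mu(Z)\ge r-\tau k/(n+1)$.
\end{Lem}

\begin{proof}
Let $\fa_j\subset\cO_X$ be the ideal of functions with $\ord_E\ge j$. The algebra $\bigoplus_j\fa_j$ is finitely generated. This is clear if $E$ lies on $X$, and otherwise it follows by extracting $E$ from the klt pair $(X,(1-\eta)\Theta)$ with $0<\eta\ll1$ \cite{BCHM10}. Fix $p\ge A(E)$ such that $\fa_{pj}=\fa_p^j$ for all $j$, and fix $p'$ such that $\fa_p(p'H)$ is globally generated.

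Let $t<\tau$ be a positive rational number. Take $l$ so large that $tS_l(E)\le A(E)$ and that Lemma \ref{lem:unif} holds with $1+\varepsilon=\tau/t$. Put
$$
a=A(E)-tS_l(E)\in[0,p],
$$
and let $D$ be the divisor given by Proposition \ref{prop:lower}.

Let $F$ be any prime divisor over $X$ and put $s=\ord_F(\fa_p)/p$. If $\ord_Ef=j$, then $f^p\in\fa_p^j$, so that $\ord_Ff\ge sj$. By Lemma \ref{lem:unif} and the inequality $\tau S(F)\le A(F)$,
\begin{align*}
t\ord_FD\le tS_l(F)&\le stS_l(E)+\tau\bigl(S(F)-sS(E)\bigr)\\
&\le A(F)-\frac ap\ord_F(\fa_p).
\end{align*}
Equality holds throughout for $F=E$.

Let $G$ be the divisor of a general section of $\fa_p(p'H)$, and put $\Gamma=\frac apG$. Since $a/p\le1$, the last inequality and Bertini's theorem on a log resolution show that $(X,tD+\Gamma)$ is log canonical, with $E$ as a log canonical place. Proposition \ref{prop:lower} gives
$$
\mu(Z)\ge r-\frac{ap'}p-t\bigl(1-(z+1)\theta_l\bigr).
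$$
Let $l\to\infty$ and then $t\to\tau$. Then $a\to0$, and the lemma follows from \eqref{eq:theta}.
\end{proof}

\begin{Lem}\label{lem:optupper}
If $k<z$, then $\mu(Z)\le r-k$.
\end{Lem}

\begin{proof}
The variety $Z$ is the only log canonical center of $(X,\Theta)$, and $-(K_X+\Theta)$ is ample. By subadjunction \cite{Kaw98}, \cite[Theorem 4.1]{FG12}, $Z$ is normal and there is a klt pair $(Z,\Theta_Z)$ with $K_Z+\Theta_Z\sim_\QQ(K_X+\Theta)|_Z$. In particular $Z$ has rational singularities.

Kawamata--Viehweg vanishing gives $H^i(Z,aH)=0$ for $i>0$ and $a\ge0$. Applied on a resolution, it also gives $H^i(Z,aH)=0$ for $i<z$ and $a<0$. By Serre duality,
$$
H^j(Z,\omega_Z(aH))=0\qquad\text{for }0<j<z\text{ and all }a\in\mathbb{Z}.
$$
Since $k<z$, Lemma \ref{lem:koszul} applies to the map \eqref{eq:forms} with $U=Z$. So $K_Z+(r-k)H$ is linearly equivalent to an effective divisor. Intersecting it with $H^{z-1}$ proves the lemma.
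\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
If $z>n/2$, then $k<z$, and the two lemmas give $\tau\ge n+1$. This contradicts $\tau\le r\le n$. Hence $z\le n/2$.

Since $\tau\le r$, Lemma \ref{lem:optlower} also gives
\begin{equation}\label{eq:remaining}
\mu(Z)\ge\frac{r(z+1)}{n+1}=z+1-\frac{e(z+1)}{n+1}.
\end{equation}
If $e(z+1)<n+1$, then $\mu(Z)>z$. Let $g$ be the geometric genus of a general curve section of $Z$. By adjunction,
$$
\mu(Z)=z-1+\frac{2-2g}{\deg Z}.
$$
Thus $\mu(Z)>z$ forces $\deg Z=1$.
\end{proof}

\section{The remaining case}

To prove Conjecture \ref{conj}, it remains to exclude optimal centers which are points, or which are varieties of Fano type of dimension at most $n/2$ satisfying \eqref{eq:remaining}. Every linear subspace of positive dimension satisfies \eqref{eq:remaining}. Comparing anticanonical degrees as above therefore cannot finish the proof.

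For divisors which are not optimal, there is also a gap between the ranges of the two theorems.

\begin{Ques}
Does $A(E)\ge(n+1)S(E)$ hold, in every codimension $c$, for every prime divisor $E$ over $X$ whose center has dimension greater than $n/2$?
\end{Ques}

By the proof of Theorem \ref{thm:all}, it would be enough to show that $\mu(Z)\le r-k$ for all subvarieties $Z\subset X$ of codimension $k<n/2$.

\end{document}
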